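\documentclass[aip,pof,amsmath,amssymb,preprint]{revtex4-2}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\prt}{\partial}

\begin{document}

\title{Memory of wave packets propagating along large-scale background waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the carrier wave number $k$ of a short-wavelength packet moving through a smooth
flow with density $\rho$ and velocity $u$. In non-integrable systems it has been described by an
approximate local formula $k=k(\rho,u)$. We find the corrections to this formula to all orders
and determine the limit of accuracy of any local description. The basis is an estimate showing
that, in a genuinely nonlinear flow with a given range of $\rho$ and $u$, the curve traced by a
fast packet in the hodograph plane has a length at most of the order of its group velocity,
whatever the initial data and the duration of the flow. For the generalized nonlinear
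Schr\"odinger equation with nonlinearity $f(\rho)$ this gives approximations which converge to
the exact wave number uniformly over all such flows. The zeroth one is the formula of Shaykin and
Kamchatnov, and the others contain memory integrals. If the hodograph length does not exceed
$L\geq1$, the smallest worst-case error of a local formula, even one containing derivatives of
the flow, is of the exact order $\min(L,k)/k^p$. Here $p=2$, except that $p=4$ for
$f=\alpha\rho-\beta/\rho$ and that the error vanishes for the cubic equation. We also obtain
explicit expansions for flows in time-dependent external potentials and for periodic flows.
Finally, we show that the memory is unbounded in the Chaplygin gas and does not decrease with
$k$ in a generic Korteweg fluid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A packet which contains many wavelengths and is narrow compared with the inhomogeneities of the
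medium moves like a classical particle. Its coordinate $x$ and carrier wave number $k$ satisfy
\begin{equation}\label{ham}
  \frac{dx}{dt}=\frac{\prt\om}{\prt k}\equiv v_g,\qquad \frac{dk}{dt}=-\frac{\prt\om}{\prt x},
\end{equation}
with the local frequency $\om$ of linear waves as the Hamiltonian (see, e.g.,
Refs.~\cite{whitham,ko}). We are concerned with the case $\om=\om(k,\rho,u)$, where the density
and the velocity of the medium form a solution of the equations of gas dynamics
\begin{equation}\label{euler}
  \rho_t+(\rho u)_x=0,\qquad u_t+uu_x+\frac{c^2}{\rho}\rho_x=0,
\end{equation}
and $c=c(\rho)$ is the sound velocity.

Congy, El, and Hoefer \cite{ceh} studied this kind of interaction for the Korteweg--de Vries
equation. For any simple-wave background, $k$ is a function of the single background variable and
obeys an ordinary differential equation \cite{el,ks21}; for dispersive fluids this equation was
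investigated in Ref.~\cite{hoefer}. General solutions of Eqs.~(\ref{euler}) were treated by
Shaykin and Kamchatnov \cite{sk}. They showed that a function $k(\rho,u)$ common to all
backgrounds must satisfy two equations, which are compatible only for special dispersion laws.
For the generalized nonlinear Schr\"odinger (gNLS) equation
\begin{equation}\label{gnls}
  i\psi_t+\tfrac12\psi_{xx}-f(|\psi|^2)\psi=0,\qquad \rho=|\psi|^2,\quad c^2=\rho f'(\rho),
\end{equation}
they kept the terms that are compatible at large $k$ and obtained
\begin{equation}\label{SK}
  k^2=(q-u)^2-2V(\rho),\qquad V=f+c^2=(\rho f)',
\end{equation}
with a constant $q$. This formula is exact for $f=\rho$.

Later the compatibility condition was named asymptotic integrability. It was related to the
quasiclassical limit of Lax pairs \cite{ks24,k24} and applied to the motion of solitons
\cite{k24b}. The exact results of these works concern systems which satisfy the condition. For
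the non-integrable gNLS equation on a general background, the Bohr--Sommerfeld rule of
Ref.~\cite{k23} and the review \cite{k25} still rest on Eq.~(\ref{SK}). To our knowledge, neither
the corrections to this formula nor a bound on its error have been obtained. Its usual
justification is that the defect of compatibility decreases as $k^{-2}$. However, a fast packet
can cross very many inhomogeneities, and a small defect can accumulate.

The purpose of this paper is to find the wave number without assuming that it is a local function
of the flow. In Section~\ref{sec2} we limit the possible accumulation for an arbitrary dispersion
law. In Section~\ref{sec3} we replace the constant $q$ by a convergent sequence of approximations
whose error bounds do not depend on the initial data of the flow, Eqs.~(\ref{conv}) and
(\ref{corr}). In Section~\ref{sec4} we find the exact order of the smallest error that a local
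formula can have, Eq.~(\ref{main}). Section~\ref{sec5} gives explicit formulas for a known
background, and Section~\ref{sec6} deals with media in which the memory is stronger. As in
Ref.~\cite{sk}, the packet is described by Eqs.~(\ref{ham}) and does not act on the flow. The
word ``exact'' always refers to this model.

\section{General theory}\label{sec2}

We fix a rectangle $\mathcal R$: $0<\rho_1\leq\rho\leq\rho_2$, $|u|\leq u_1$, in which $c(\rho)$
is smooth and positive. A background is called \emph{admissible} if it is a smooth solution of
Eqs.~(\ref{euler}) in some strip $-\infty<x<\infty$, $0\leq t\leq T$, with values in
$\mathcal R$. No bound is imposed on $T$ or on the gradients. The packet starts at $t=0$ with the
wave number $k_0$.

Put $g=v_g-u$. By Eqs.~(\ref{euler}), the background values at the packet's position change as
\begin{equation}\label{along}
  \frac{d\rho}{dt}=g\rho_x-\rho u_x,\qquad \frac{du}{dt}=gu_x-\frac{c^2}{\rho}\rho_x .
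\end{equation}
They trace a curve in the hodograph plane, whose length we define by
\begin{equation}\label{len}
  \ell=\int\big(|d\rho|+|du|\big).
\end{equation}
We assume that $g^2\neq c^2$ along the path. Then Eqs.~(\ref{along}) can be solved for
$\rho_x,u_x$, and the second Hamilton equation $dk/dt=-\om_\rho\rho_x-\om_uu_x$ is equivalent to
\begin{equation}\label{pfaff}
  dk=A\,d\rho+B\,du,\qquad
  A=\frac{g\om_\rho+c^2\om_u/\rho}{c^2-g^2},\quad B=\frac{g\om_u+\rho\om_\rho}{c^2-g^2}.
\end{equation}
These coefficients are those of Ref.~\cite{sk}, and the differential relation appears in
Ref.~\cite{k24} as a step towards the equations $k_\rho=A$, $k_u=B$. We use it instead as an
ordinary differential equation along the hodograph curve. It needs no compatibility condition.
Like a geometric phase \cite{berry}, its solution depends on the curve but not on the rate at
which the curve is traversed. In particular, the effects found below are unchanged if $x$ and $t$
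are stretched by a common factor, so they persist however large the scale of the background is.

To control the solution of Eq.~(\ref{pfaff}) we have to know how long the curve can be. Let
\begin{equation}\label{riem}
  r_\pm=\frac u2\pm\frac12\int^\rho\frac{c\,d\rho}{\rho},\qquad v_\pm=u\pm c,\qquad
  \nu=\frac{\rho c'}{c},\qquad \sigma=\sqrt{\frac c\rho},
\end{equation}
so that $\prt_tr_\pm+v_\pm\prt_xr_\pm=0$. Suppose that the flow is genuinely nonlinear, that is,
\begin{equation}\label{gn}
  1+\nu\neq0\quad\text{for}\quad\rho_1\leq\rho\leq\rho_2 .
\end{equation}
We follow the method of Lax \cite{lax}. Write $s_\pm=\prt_xr_\pm$ and
$d_\pm=\prt_t+v_\pm\prt_x$. Since $u_x=s_++s_-$ and $\rho_x=(\rho/c)(s_+-s_-)$, we have
\[
  d_\pm s_\pm=-\big[(1+\nu)s_\pm+(1-\nu)s_\mp\big]s_\pm,\qquad
  d_\pm\rho=-2\rho s_\mp,\qquad d_\pm\ln\sigma=(1-\nu)s_\mp .
\]
Hence $y=\sigma s_\pm$ obeys the Riccati equation
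\begin{equation}\label{ric}
  d_\pm y=-\mu y^2,\qquad \mu=(1+\nu)/\sigma .
\end{equation}
The velocities $v_\pm$ are bounded, so every characteristic crosses the whole strip. Along it $y$
either vanishes identically or keeps its sign, and in the latter case $d_\pm(1/y)=\mu$. Let
$\mu>0$. If $y>0$, integration from $0$ to $t$ gives $1/y(t)\geq t\min\mu$. If $y<0$, integration
from $t$ to $T$ gives $1/|y(t)|\geq(T-t)\min\mu$. Thus the mere smoothness of the flow in the
strip implies two inequalities of Oleinik's type \cite{oleinik},
\begin{equation}\label{olei}
  -\frac{\Lambda}{T-t}\leq\prt_xr_\pm\leq\frac{\Lambda}{t},\qquad
  \Lambda=\frac1{\min\sigma\,\min|\mu|}.
\end{equation}
For $\mu<0$ they hold with $-\prt_xr_\pm$ in place of $\prt_xr_\pm$.

Along the packet's path $dr_\pm/dt=(v_g-v_\pm)\prt_xr_\pm$, and each factor $v_g-v_\pm$ has a
fixed sign. Let $v_m$ be the maximum of $|v_g-v_\pm|$ on the path. Neither side of
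Eq.~(\ref{olei}) is integrable over $[0,T]$, but only one side is needed at a time. On $[T/2,T]$
the right inequality bounds the variation of $r_\pm$ in one direction by $v_m\Lambda\ln2$. The
variation in the other direction can exceed this by at most $\operatorname{osc}r_\pm$, the
difference between the maximum and the minimum of $r_\pm$ in $\mathcal R$. On $[0,T/2]$ we argue
in the same way with the left inequality. Adding the two halves, we get
\begin{equation}\label{tv}
  \int|dr_\pm|\leq4\ln2\,\Lambda v_m+2\operatorname{osc}r_\pm,\qquad\text{and so}\qquad
  \ell\leq C(1+v_m),
\end{equation}
where $C$ depends only on $c(\rho)$ and $\mathcal R$. Physically, a longer curve would require
either steeper profiles or more time, and wave breaking forbids both.

Estimate (\ref{tv}) turns the compatibility condition into a quantitative statement. Introduce
\[
  X=\prt_\rho+A\prt_k,\qquad Y=\prt_u+B\prt_k,\qquad [X,Y]=F\prt_k,\qquad F=XB-YA .
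\]
The condition of Ref.~\cite{sk} is $F=0$. For any $F$, let $Q(k,\rho,u)$ be the wave number
obtained by integrating Eq.~(\ref{pfaff}) along straight segments from $(\rho,u)$ to $(\rho_1,u)$
and then to $(\rho_1,0)$. We consider values of $k$ for which these integrations meet no
singularity. By construction, $XQ=0$ everywhere and $YQ=0$ at $\rho=\rho_1$. Therefore
$X(YQ)=FQ_k$, and along any packet's path
\begin{equation}\label{gen}
  dQ=\Phi\,du,\qquad \Phi=YQ=\int_{\rho_1}^{\rho}FQ_k\,d\rho,\qquad
  |Q(T)-Q(0)|\leq C(1+v_m)\max|\Phi| .
\end{equation}
The integral is taken along an integral curve of $X$, and the maximum along the path. Thus an
approximate integral common to all admissible backgrounds is guaranteed by smallness of the
defect multiplied by the group velocity. We shall see that the factor $v_m$ cannot be removed.

\section{Application to gNLS equation}\label{sec3}

Let $f$ in Eq.~(\ref{gnls}) be smooth on $[\rho_1,\rho_2]$, with
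\begin{equation}\label{hyp}
  f'>0,\qquad 3f'+\rho f''\neq0 .
\end{equation}
The second condition is Eq.~(\ref{gn}). Both hold for the power laws
$f=\rho^{\ga-1}/(\ga-1)$, $\ga>1$. In this section and the next, $k_0$ exceeds a threshold which
depends only on $f$ and $\mathcal R$. The constants $C$ and those implied by $O(\cdot)$ also
depend only on $f$ and $\mathcal R$.

We take the branch
\begin{equation}\label{bog}
  \om=k\Big(u+\frac w2\Big),\qquad w=\sqrt{k^2+4c^2},\qquad k>0,
\end{equation}
of the Bogoliubov dispersion law; the other one is obtained by reflection. Denote
\begin{equation}\label{nota}
  m=\rho f'',\quad D=k^2+3c^2,\quad M=c^2-f,\quad N=\rho V'-V=M+\rho m,\quad
  Z=\int^\rho mc^2\,d\rho .
\end{equation}
Then $(c^2)'=c^2/\rho+m$, $M'=m$, $N'=\rho V''$, and
\[
  g=\frac{k^2+2c^2}{w},\qquad g^2-c^2=\frac{k^2D}{w^2}>0,\qquad \om_u=k,\qquad
  \om_\rho=\frac{k\,(c^2)'}{w}.
\]
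Equation (\ref{pfaff}) becomes
\[
  k\,dk=\Big[\frac{mw^2}{D}-2(c^2)'\Big]d\rho-w\Big(1+\frac{\rho m}{D}\Big)du .
\]
Since $w\,dw=k\,dk+2(c^2)'d\rho$, it takes the compact form
\begin{equation}\label{exact}
  d(u+w)=\rho f''(\rho)\,\frac{w\,d\rho-\rho\,du}{w^2-c^2}.
\end{equation}
This holds for all $k>0$. For $f''=0$ it gives the exact integral $u+w$ of Ref.~\cite{sk}.

Now we regard Eq.~(\ref{SK}) as the definition of a variable $q$:
\[
  q=u+z,\qquad z=\sqrt{k^2+2V},\qquad w^2=z^2+2M,\qquad D=z^2+2M-c^2 .
\]
From $z\,dz=w\,dw-m\,d\rho$ and Eq.~(\ref{exact}) we find, still without approximation,
\begin{equation}\label{dq}
  dq=\theta_1(z,\rho)\,d\rho+\theta_2(z,\rho)\,du,\qquad
  \theta_1=\frac{mc^2}{zD},\quad \theta_2=1-\frac wz-\frac{\rho mw}{zD}.
\end{equation}
The coefficients are analytic in $1/z$ near zero, and
\begin{equation}\label{theta}
  \theta_1=\frac{Z'}{z^3}+O(z^{-5}),\qquad \theta_2=-\frac N{z^2}+O(z^{-4}),\qquad
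  \prt_z\theta_{1,2}=O(z^{-3}).
\end{equation}

First we show that $k$ stays close to $k_0$. Suppose that $k_0/2\leq k\leq2k_0$ on an interval
$[0,t]$. There $v_m=O(k_0)$, and Eq.~(\ref{tv}), applied to the strip of height $t$, gives
$\ell=O(k_0)$. By Eqs.~(\ref{dq}) and (\ref{theta}), $q$ differs from its initial value $q_0$ by
$O(\ell/k_0^2)=O(1/k_0)$. As $k=q+O(1)$, the wave number cannot reach either end of the assumed
range. Consequently, on every admissible background and for all $0\leq t\leq T$,
\begin{equation}\label{apri}
  k=k_0+O(1),\qquad \ell\leq Ck_0,\qquad |q-q_0|\leq\frac{C\ell}{k_0^2}.
\end{equation}

Next we solve Eq.~(\ref{dq}) by successive approximations along the hodograph curve,
\begin{equation}\label{pic}
  q^{(0)}=q_0,\qquad
  q^{(j+1)}(t)=q_0+\int_0^t\Big[\theta_1\big(q^{(j)}-u,\rho\big)\,d\rho
  +\theta_2\big(q^{(j)}-u,\rho\big)\,du\Big].
\end{equation}
Since $\ell\leq Ck_0$, all of them remain in the interval $|q-q_0|\leq1$. There
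Eq.~(\ref{theta}) gives $|q-q^{(j+1)}|\leq Ck_0^{-3}\int|q-q^{(j)}|\,d\ell$. Induction starting
from Eq.~(\ref{apri}) yields
\begin{equation}\label{conv}
  |q-q^{(j)}|\leq\frac{k_0}{(j+1)!}\Big(\frac{C\ell}{k_0^3}\Big)^{j+1}
  \leq\frac{C_1^{\,j+1}}{(j+1)!\;k_0^{2j+1}}
\end{equation}
with another constant $C_1$. The substitution of $q^{(j)}$ into Eq.~(\ref{SK}) gives $k$ with an
error of the same order. Thus the approximations converge to the exact wave number, uniformly in
time and over all admissible backgrounds. The formula of Ref.~\cite{sk} is the term $j=0$.

Expanding $q^{(1)}$ by means of Eq.~(\ref{theta}), and noting that $\ell^2/k_0^5=O(\ell/k_0^4)$,
we arrive at the corrected formula
\begin{equation}\label{corr}
\begin{split}
  k^2&=(q-u)^2-2V(\rho),\\
  q&=q_0-\int\frac{N(\rho)\,du}{(q_0-u)^2}+\frac{Z(\rho)-Z(\rho_0)}{q_0^3}
  +O\Big(\frac{\ell}{k_0^4}\Big),
\end{split}
\end{equation}
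where $\rho_0$ is the density at the starting point. The integral is the packet's memory of the
flow it has crossed. The error bound is smaller by the factor $k_0^{-2}$ than that for constant
$q$. For the power laws,
\begin{equation}\label{pow}
  N=\frac{\ga(\ga-2)}{\ga-1}\,c^2,\qquad Z=\frac{\ga-2}{2(\ga-1)}\,c^4 .
\end{equation}

The leading constant in the uniform bound for $q-q_0$ can be given explicitly. If we subtract
from $N$ the midpoint of its range, $\int N\,du$ changes by $O(1)$. Also $du=dr_++dr_-$ and
$v_m=k_0+O(1)$. Hence Eqs.~(\ref{tv}) and (\ref{corr}) give
\begin{equation}\label{const}
  |q-q_0|\leq\frac{4\ln2\;\Lambda\operatorname{osc}N}{k_0}+O(k_0^{-2}).
\end{equation}
For $\ga=3$ we have $\Lambda=1/2$, and the numerator equals $3\ln2\,(\rho_2^2-\rho_1^2)$.

\section{Limits of the local description}\label{sec4}

One may hope to avoid the memory integral by a better choice of $k(\rho,u)$, or by adding terms
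with derivatives of the flow. To cover all such attempts, we call a \emph{local rule} any
prescription which predicts $k(T)$ from $k_0$ and from the values of $\rho$, $u$ and all their
derivatives at the initial and final points of the path. No regularity of the prescription is
required. For a given rule we take the supremum of its error over all admissible backgrounds and
all packets with the initial wave number $k_0$ and with $\ell\leq L$. Let $E(k_0,L)$ be the
infimum of this quantity over all local rules. The value $L=\infty$ means that every admissible
background is allowed.

If $f''\equiv0$, then $E=0$ by Eq.~(\ref{exact}). In the rest of this section $f''\not\equiv0$.

\subsection{Optimal local formulas}

We shall construct a local quantity $Q(k,\rho,u)$, with $Q_k=1+O(k^{-2})$, which obeys along
every path the relation
\begin{equation}\label{norm}
  dQ=-\frac{G(\rho)\,du}{k_0^{\,p}}+O\Big(\frac{d\ell}{k_0^{\,p+1}}\Big),\qquad G'\not\equiv0 .
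\end{equation}
There are two cases. If $V''=(\rho f)'''\not\equiv0$, then Eqs.~(\ref{dq})--(\ref{apri}) show
that we can take
\begin{equation}\label{case2}
  p=2,\qquad Q=q,\qquad G=N,\qquad G'=\rho V''.
\end{equation}

If $(\rho f)'''\equiv0$, then, up to an additive constant which affects neither
Eqs.~(\ref{euler}) nor Eq.~(\ref{bog}),
\begin{equation}\label{exc}
  f=\alpha\rho-\frac\beta\rho,\qquad\beta\neq0 .
\end{equation}
In this case
\[
  c^2=\alpha\rho+\frac\beta\rho,\quad V=2\alpha\rho,\quad M=-\rho m=\frac{2\beta}\rho,\quad
  N=0,\quad Z=\frac{\beta^2}{\rho^2}-2\alpha\beta\ln\rho .
\]
The leading term of $\theta_2$ vanishes, and the next one is
\[
  \theta_2=\Big(-\frac M{z^2}+\frac{M^2}{2z^4}\Big)
  +\Big(\frac M{z^2}+\frac{M(c^2-M)}{z^4}\Big)+O(z^{-6})=\frac{2\alpha\beta}{z^4}+O(z^{-6}).
\]
As $dz=-du+O(z^{-3})\,d\ell$, we obtain
\[
  d\Big(q-\frac Z{z^3}\Big)=\frac{2\alpha\beta-3Z}{z^4}\,du+O(z^{-5})\,d\ell .
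\]
Since $z=k_0+O(1)$, Eq.~(\ref{norm}) holds with
\begin{equation}\label{case4}
  p=4,\qquad Q=u+\sqrt{k^2+4\alpha\rho}-\frac{Z(\rho)}{(k^2+4\alpha\rho)^{3/2}},\qquad
  G=3Z-2\alpha\beta,
\end{equation}
and $G'=3mc^2\neq0$.

In both cases the equation $Q(T)=Q(0)$ is a local rule. By Eqs.~(\ref{apri}) and (\ref{norm}) its
error is $O(\ell/k_0^{\,p})$ with $\ell\leq\min(L,Ck_0)$. Hence
\begin{equation}\label{upper}
  E(k_0,L)\leq C\,\frac{\min(L,k_0)}{k_0^{\,p}} .
\end{equation}

\subsection{Passage through a train of pulses}\label{train}

To get a lower bound, we exhibit two backgrounds which no local rule can distinguish. Choose
$\rho_*$ inside $(\rho_1,\rho_2)$ with $G'(\rho_*)\neq0$. Take a smooth function $h\not\equiv0$
which vanishes outside $[1/4,3/4]$, and consider the initial pulse
\begin{equation}\label{pulse}
  \rho(x,0)=\rho_*+h'(x),\qquad u(x,0)=h(x).
\end{equation}
We make $h$ so small that these values lie in the interior of $\mathcal R$, that
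$|h'|+|h''|\leq1/4$, and that $G$ is strictly monotone on the range of $\rho_*+h'$. Then
\begin{equation}\label{I}
  I=\int_0^1G(\rho_*+h')\,h'\,dx=\int_0^1\big[G(\rho_*+h')-G(\rho_*)\big]h'\,dx\neq0,
\end{equation}
because the last integrand does not change sign and is not identically zero.

For a strictly hyperbolic system, smooth data which are constant outside an interval give a
smooth solution for some positive time, and the disturbance spreads with a finite speed \cite{ry}.
Thus there is $\tau>0$ such that for $0\leq t\leq\tau$ the solution with the data (\ref{pulse})
is admissible, equals $(\rho_*,0)$ outside $[1/8,7/8]$, and satisfies $|\rho_x|+|u_x|\leq1/2$.
We place copies of this solution in the $n$ cells $[j,j+1]$, $j=0,\ldots,n-1$. They do not
overlap, so together they form an admissible background. Neither $\tau$ nor the bounds on its
derivatives depend on $n$.

Let the packet start at $x=0$ and be observed on its arrival at $x=n$. We take
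$1\leq n\leq\varepsilon k_0$, where $\varepsilon\leq\min(1,\tau/2)$ is a small constant. By
Eq.~(\ref{apri}), $v_g=k_0+O(1)$, so the arrival time satisfies $T\leq2n/k_0\leq\tau$. Along the
path $d/dx=\prt_x+v_g^{-1}\prt_t$. It follows that $|d\rho/dx|+|du/dx|\leq1$, whence $\ell\leq n$.
It also follows that in the $j$th cell
\[
  \rho=\rho_*+h'(x-j)+O(n/k_0),\qquad \frac{du}{dx}=h'(x-j)+O(n/k_0).
\]
Integration of Eq.~(\ref{norm}) over the $n$ cells gives
\begin{equation}\label{shift}
  Q(T)-Q(0)=-\frac{n}{k_0^{\,p}}\Big[I+O\Big(\frac n{k_0}\Big)\Big].
\end{equation}
We fix $\varepsilon$ so that the remainder in the brackets does not exceed $|I|/2$. The background
has the same value at both ends of the path, and $Q_k\leq2$. Therefore
$|k(T)-k_0|\geq n|I|/(4k_0^{\,p})$.

Near both ends of the path this background coincides with the uniform one, $(\rho_*,0)$, for which
$k(T)=k_0$ and $\ell=0$. A local rule makes the same prediction for the two backgrounds, so for
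one of them its error is at least $n|I|/(8k_0^{\,p})$. Finally we take for $n$ the integer part of
$\min(L,\varepsilon k_0)$, which is at least $(\varepsilon/2)\min(L,k_0)$ when $L\geq1$ and
$\varepsilon k_0\geq1$.

Together with Eq.~(\ref{upper}), this proves the following result. \emph{Under the conditions
(\ref{hyp}), with $f''\not\equiv0$, there are positive constants $C_\pm$ and $k_*$, depending only
on $f$ and $\mathcal R$, such that for all $k_0\geq k_*$ and $1\leq L\leq\infty$}
\begin{equation}\label{main}
  C_-\frac{\min(L,k_0)}{k_0^{\,p}}\leq E(k_0,L)\leq C_+\frac{\min(L,k_0)}{k_0^{\,p}},\qquad
  p=\begin{cases}2,&(\rho f)'''\not\equiv0,\\[2pt] 4,&(\rho f)'''\equiv0.\end{cases}
\end{equation}

For every power law with $\ga>1$, $\ga\neq2$, we have $p=2$. In this case Eq.~(\ref{SK}) with
constant $q$ has the best order available to a local formula, and the higher accuracy of
Eqs.~(\ref{conv}) and (\ref{corr}) cannot be reached by any gradient corrections. Over all
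admissible backgrounds, however, this best order is only $1/k_0$. That is the size of the whole
contribution $-V/k$ of the density to the wave number in Eq.~(\ref{SK}), so in the worst case
no local formula is better in order than the Doppler rule $k+u=\mathrm{const}$. The nonlinearity
(\ref{exc}) is the only one lying between this behavior and exact locality.

\section{Explicit formulas for a given background}\label{sec5}

The integrals in Eqs.~(\ref{pic}) and (\ref{corr}) are taken along the actual hodograph curve.
For a given background, the corrections can also be found without knowing the path in advance.
In this section the constants in the estimates may depend on the derivatives of the background.

\subsection{Expanding condensate}

For the power laws, Eqs.~(\ref{euler}) have the well-known self-similar solution
\[
  c^2=c_m^2(t)(1-\xi^2),\qquad u=u_m(t)\,\xi,\qquad \xi=x/l(t),
\]
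which describes a Bose--Einstein condensate released from a harmonic trap. Let a packet start from
the center at some moment and move up to a fixed $\xi<1$. The density on its path is bounded away
from zero and $\ell=O(1)$, so Eq.~(\ref{corr}) holds without recourse to Eq.~(\ref{tv}). The
passage takes the time $O(1/k_0)$, and in the leading term the profile can be frozen. With
Eq.~(\ref{pow}) we get
\begin{equation}\label{bec}
  q-q_0=-\frac{\ga(\ga-2)}{\ga-1}\,\frac{c_m^2u_m}{k_0^2}\Big(\xi-\frac{\xi^3}3\Big)+O(k_0^{-3}),
\end{equation}
where $c_m$ and $u_m$ refer to the moment of the start.

The same argument shows that the term of order $k_0^{-2}$ vanishes for any density profile if the
fluid is at rest when the packet starts. This was the case in the numerical test for $\ga=3$ in
Ref.~\cite{sk}. To observe the leading memory effect, the packet should be launched into a cloud
which is already expanding.

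\subsection{Flow in an external potential}

Let a smooth force $-U_x(x,t)$ be added to the right-hand side of the second Eq.~(\ref{euler}).
The dispersion law (\ref{bog}) is not changed \cite{lnw}, but Eq.~(\ref{pfaff}) no longer holds.
For this reason only stationary flows were treated in the presence of a potential in
Ref.~\cite{sk}. The standard eikonal expansion removes this restriction.

We look for a function $K(x,t)$ which satisfies $K_t+[\om(K,\rho,u)]_x=0$. Write
\[
  \om=ku+\frac{k^2}2+c^2+\eta(k,\rho),\qquad \eta=-\frac{c^4}{k^2}+\frac{2c^6}{k^4}-\ldots
\]
and put $K=P-u$, $W=V+U$. Since $u_t=-(u^2/2+f+U)_x$, the equation for $K$ becomes
\begin{equation}\label{P}
  P_t+\Big[\frac{P^2}2+W+\eta(P-u,\rho)\Big]_x=0 .
\end{equation}
We substitute $P=\kappa+\sum_{j\geq1}P_j\kappa^{-j}$ with a large constant $\kappa$. The
coefficient $\eta_j$ of $\kappa^{-j}$ in $\eta$ contains only $P_i$ with $i<j$; in particular,
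$\eta_1=0$ and $\eta_2=-c^4$. Equating powers of $\kappa$, we find
\begin{equation}\label{rec}
  \prt_x(P_1+W)=0,\qquad
  \prt_x\Big(P_{j+1}+\frac12\sum_{i=1}^{j-1}P_iP_{j-i}+\eta_j\Big)=-\prt_tP_j,\quad j\geq1 .
\end{equation}
Each coefficient is obtained by one quadrature. If the packet starts at $x_0$, we may take
\begin{equation}\label{K}
  K=\kappa-u-\frac W\kappa+\frac1{\kappa^2}\int_{x_0}^xW_t\,dx'
  +\frac1{\kappa^3}\Big[c^4-\frac{W^2}2-\int_{x_0}^x(x-x')W_{tt}\,dx'\Big]+\ldots,
\end{equation}
where the integrals are taken at fixed $t$. For $f=\rho$, $U=0$ the integrals can be evaluated by
the conservation laws of mass and momentum. Up to functions of $t$ left free by Eq.~(\ref{rec}),
the result is then the expansion of the exact formula (\ref{SK}).

To estimate the error, let $K_n$ be the sum truncated after $P_n$, and fix $\kappa$ by
$K_n(x_0,0)=k_0$. By Eq.~(\ref{rec}), the residual
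$R=\prt_tK_n+[\om(K_n,\rho,u)]_x$ is $O(\kappa^{-n})$. Along the true path the difference
$e=k-K_n$ satisfies
\[
  \frac{de}{dt}=-R-\Big[\om_k\,\prt_xK_n+\om_\rho\rho_x+\om_uu_x\Big]_{K_n}^{k},
\]
where the bracket denotes the difference of the values at the wave numbers $k$ and $K_n$. The
quantities $\om_{kk}$, $\om_{k\rho}$, $\om_{ku}$, and $\prt_xK_n$ are bounded independently of $k$
and $\kappa$. Thus $|de/dt|\leq C(|e|+\kappa^{-n})$, and in any bounded region of the $(x,t)$
plane Gronwall's inequality gives
\begin{equation}\label{Kerr}
  |k-K_n|\leq Ct\,k_0^{-n}.
\end{equation}
A bounded interval is crossed in the time $O(1/k_0)$, so there the error is $O(k_0^{-n-1})$. The
path is now found from the single equation $dx/dt=\om_k(K_n,\rho,u)$. Its right-hand side has a
bounded $x$ derivative, so the error in the position is $O(t^2k_0^{-n})$.

\subsection{Periodic flow}

If the flow and the potential are periodic in $x$, as in a ring-shaped condensate, the packet can
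make a number of turns proportional to $k_0$ before wave breaking. In this case we use the free
functions of $t$ in Eq.~(\ref{rec}) to make every spatial average $\langle P_j\rangle$ vanish, as
in the method of averaging \cite{akn}. Then $\langle\prt_tP_j\rangle=0$, so $P_{j+1}$ is periodic,
and Eq.~(\ref{Kerr}) holds for all $x$ during any fixed time of smooth evolution. For $n=2$ it
gives
\begin{equation}\label{ring}
  k=\kappa-u-\frac{W-\langle W\rangle}{\kappa}+O(k_0^{-2}).
\end{equation}
For $U=0$ we compare this with $q=u+k+V/k+O(k^{-3})$ and obtain
\begin{equation}\label{drift}
  q(t)-q_0=\frac{\langle V\rangle(t)-\langle V\rangle(0)}{k_0}+O(k_0^{-2}).
\end{equation}
Thus the worst-case order $1/k_0$ is reached even on a fixed background, whenever
$\langle V\rangle$ changes with time. This also explains the special role of the condition
$V''=0$ in Eq.~(\ref{main}): it makes $\langle V\rangle$ constant by conservation of mass.

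\section{Media with stronger memory}\label{sec6}

\subsection{Chaplygin gas}

The bounds (\ref{apri}) can fail without genuine nonlinearity. Take $f=-1/(2\rho^2)$, so that
$c=1/\rho$, $1+\nu=0$, and $N=-3/(2\rho^2)$. In the mass coordinate $\zeta$, defined by
$d\zeta=\rho\,dx-\rho u\,dt$, the general solution of Eqs.~(\ref{euler}) is
$r_\pm=R_\pm(\zeta\mp t)$ with arbitrary functions $R_\pm$. It is smooth for all $t$ if $R_\pm$
are smooth and stay close to their values in a uniform state.

Choose a small simple loop in the hodograph plane. As $N'>0$, it can be oriented so that
$J=-\oint N\,du>0$. Let $\rho(t),u(t)$ be smooth functions which traverse it $n$ times and are
constant near the ends of the time interval. We find $k(t)$ from Eq.~(\ref{exact}) with a large
$k_0$, and then $\zeta(t)$ from $d\zeta/dt=\rho g$. Since $\rho g>\rho c=1$, both functions
$\zeta(t)\mp t$ have positive derivatives. We can therefore define $R_\pm$ by the prescribed
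values of $r_\pm$ and extend them by constants. In the resulting flow our curve obeys
$dx/dt=u+g$ and Eq.~(\ref{pfaff}), so it is a packet's path.

By Eqs.~(\ref{dq}) and (\ref{theta}), each turn increases $q$ by $J/q^2+O(q^{-3})$, that is, it
increases $q^3$ by $3J+O(1/q)$. Hence
\begin{equation}\label{chap}
  k\sim(3Jn)^{1/3},\qquad n\to\infty .
\end{equation}
In this gas, smooth flows of an arbitrarily small fixed amplitude can raise the wave number of a
packet without limit.

\subsection{Korteweg fluids}

It was suggested in Ref.~\cite{sk} that a local description typically becomes valid at large $k$.
Consider, however, a fluid with capillarity, for which
\begin{equation}\label{kort}
  \om=ku+k\sqrt{c^2+a^2(\rho)k^2},\qquad a>0 .
\end{equation}
Here $a^2/\rho$ is the capillarity coefficient, and the gNLS equation corresponds to $a=1/2$. For
large $k$ we have $g=2ak+O(k^{-3})$, $\om_\rho=a'k^2+O(1)$, $\om_u=k$. Equation (\ref{pfaff}) gives
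\[
  A=-\frac{a'k}{2a}+O(k^{-1}),\qquad B=-\frac{2a+\rho a'}{4a^2}+O(k^{-2}),
\]
or, in terms of $b=a^{-1/2}$,
\begin{equation}\label{kort2}
  d\Big(\frac kb\Big)=-G\,du+O\Big(\frac{d\ell}k\Big),\qquad
  G=\frac{b-\rho b'}2,\qquad G'=-\frac{\rho b''}2 .
\end{equation}
Suppose that $b''(\rho_*)\neq0$, and let the packet cross the single pulse (\ref{pulse}). By
Eq.~(\ref{kort2}), $k/b$ changes by $O(1)$, so $v_g$ remains of the order of $k_0$. The
calculation of Section~\ref{train} with $n=1$ then gives
\begin{equation}\label{kort3}
  k(T)-k_0=-b(\rho_*)\,I+O(k_0^{-1}),\qquad I\neq0 .
\end{equation}
Thus, unless $a^{-1/2}$ is a linear function of $\rho$, the absolute error of every local rule
stays bounded away from zero as $k_0\to\infty$. This includes the case of constant capillarity,
where $b\propto\rho^{-1/4}$.

\section{Conclusion}

In a non-integrable medium the carrier wave number depends on the whole curve which the packet
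traces in the hodograph plane. For genuinely nonlinear flows, the absence of wave breaking limits
the length of this curve by the estimate (\ref{tv}), whatever the dispersion law. For the gNLS
equation this has allowed us to extend the formula of Shaykin and Kamchatnov to a sequence of
approximations which converges uniformly over all admissible backgrounds. The first correction,
Eq.~(\ref{corr}), already gains two powers of the wave number. The two-sided estimate (\ref{main})
shows that for a generic nonlinearity such a gain is impossible with local formulas, and it
singles out $f=\alpha\rho-\beta/\rho$ as the only non-cubic exception. The examples of
Section~\ref{sec6} show that both genuine nonlinearity and the form of the dispersion law matter
for these conclusions.

All the results are analytical and belong to geometric optics on a smooth background. Corrections
due to the finite width of the packet, and its propagation through dispersive shock waves, are not
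covered by them.

\section*{Data availability}
No data were created or analyzed in this study.

\end{document}
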